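\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qlin}{q_{\mathrm{lin}}}
\newcommand{\qquadr}{q_{\mathrm{quad}}}

\title[Generalized Ramsey numbers at the two thresholds]{An elementary proof of the bounds on generalized Ramsey numbers at the linear and quadratic thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f(n,p,q)$ be the least number of colors in an edge-coloring of $K_n$ that puts at least $q$ colors on each $p$-clique. Bennett, Cushman and Dudek estimated $f(n,p,q)$ at the values of $q$ where it first becomes linear and first becomes quadratic in $n$. Their upper bounds rest on the forbidden submatchings method, and their lower bounds on reduction theorems for a problem of Brown, Erd\H{o}s and S\'os. In this note we prove all four bounds from scratch, using no tools beyond the inequalities of Markov and Chernoff. The lower bounds come from one short count. The upper bounds come from one random process in which every weight is a martingale.
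\end{abstract}

\section{Introduction}

We are concerned with the following function, which goes back to Erd\H{o}s and Shelah~\cite{E75}.

\begin{definition}
For $p\ge 3$ and $2\le q\le\binom p2$, an edge-coloring of $K_n$ is a \emph{$(p,q)$-coloring} if no $p$-clique receives fewer than $q$ colors. We write $f(n,p,q)$ for the least number of colors in such a coloring.
\end{definition}

Throughout, $p$ is fixed and $n\ge p$ tends to infinity. Erd\H{o}s and Gy\'arf\'as \cite{EG97} found that the least values of $q$ for which $f(n,p,q)$ has order $n$ and order $n^2$ are, respectively,
\[
\qlin=\binom p2-p+3\qquad\text{and}\qquad \qquadr=\binom p2-\lfloor p/2\rfloor+2 .
\]
Our purpose is to give a simple, self-contained proof of the main theorem of Bennett, Cushman and Dudek \cite{BCD}, part of which was found independently by G\'omez-Leos, Heath, Parker, Schwieder and Zerbib \cite{GHPSZ}.

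\begin{theorem}[\cite{BCD}]\label{thm:est}
If $p\ge 3$, then
\begin{equation}\label{eqn:lin}
\frac{3p-7}{4p-10}\,n-o(n)\le f(n,p,\qlin)\le n+o(n).
\end{equation}
If $p\ge 6$ is even, then
\begin{equation}\label{eqn:quad}
\frac{2p-7}{5p-18}\,n^2-o(n^2)\le f(n,p,\qquadr)\le \frac5{12}\,n^2+o(n^2).
\end{equation}
\end{theorem}

The paper \cite{BCD} also ties $f$ to an extremal problem of Brown, Erd\H{o}s and S\'os \cite{BES}.

\begin{definition}
A hypergraph or multi-hypergraph is \emph{$(s,k)$-free} if any $k$ of its edges, counted with multiplicity, span more than $s$ vertices. We write $F^{(r)}(n;s,k)$ for the maximum number of edges of an $(s,k)$-free $r$-uniform hypergraph on $n$ vertices with no repeated edge.
\end{definition}

Our argument gives these connections along the way, with sharper error terms.

\begin{theorem}\label{thm:quadexact}
If $p\ge6$ is even, then
\[
f(n,p,\qquadr)=\binom n2-F^{(4)}\Big(n;p,\frac p2-1\Big)+O(n).
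\]
Some $(p,\qquadr)$-coloring within $O(n)$ of the optimum uses each color at most twice.
\end{theorem}

\begin{theorem}\label{thm:linlower}
If $p\ge3$, then
\[
f(n,p,\qlin)\ge n-\frac1nF^{(3)}(n;p,p-2)-O(1).
\]
\end{theorem}

\noindent
For fixed $r\ge3$ and $k\ge2$, the ratio $F^{(r)}(n;(r-2)k+2,k)/n^2$ converges \cite{DPlimit,S}. So these two theorems imply the limit statements in Theorems 3 and 4 of \cite{BCD}; we need the convergence for nothing else. Likewise, the limits $1/11$ for $(r,k)=(4,3)$ \cite{ST} and $1/12$ for $(r,k)=(4,4)$ \cite{GJKKLP} give the asymptotics of $f(n,8,26)$ and $f(n,10,42)$ found there.

Both upper bounds in Theorem \ref{thm:est} come from the next statement.

\begin{theorem}\label{thm:pack}
Fix $r\ge3$, $g\ge2$ and $\gamma>0$, and let $N$ be large. Let $\mc G$ be an $r$-uniform hypergraph on $N$ vertices, and let $A$ be a set of pairs of vertices such that each edge of $\mc G$ contains exactly one pair from $A$. Suppose that, for some $D\ge\gamma N^{r-2}$, each pair in $A$ lies in at least $(1+\gamma)D$ edges and each other pair lies in at most $D$ edges. Then some $\mc M\subseteq\mc G$ covers each pair in $A$ exactly once and is $((r-2)j+2,j)$-free for all $2\le j\le g$.
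\end{theorem}

\noindent
This can be deduced from the forbidden submatchings theorem of Delcourt and Postle \cite{DPmatch}. What we contribute is a short direct proof.

\subsection{Comparison to previous proofs}

In \cite{BCD}, the linear upper bound is obtained by checking the hypotheses of the theorem of \cite{DPmatch}. The quadratic one uses approximate designs of high girth, supplied by \cite{DPmatch} or by Glock, Joos, Kim, K\"uhn and Lichev \cite{GJKKL}. These results need a long analysis of a nibble or of a random greedy process. Our proof of Theorem \ref{thm:pack} follows no trajectory and has no separate completion phase. We pass to a sparse random subhypergraph, make one pass through $A$, and apply a Chernoff bound to three kinds of sums.

The lower bounds in \cite{BCD} depend on theorems of Delcourt and Postle \cite{DPlimit} and Shangguan \cite{S}, which say that forbidding all smaller dense configurations does not change the Brown--Erd\H{o}s--S\'os limit. We observe that only dense \emph{clusters} matter here, and that these contain $O(n)$ edges in all. Much more is now known about the limit itself. Camelo, Wang and Zhao \cite{CWZ} complete its determination, building on Chao, Huang and Liu \cite{CHL}, who settled $r\ge4$ and odd $k$. They also report a formalized direct proof of the approximate triple-packing bound that they quote. We use none of this work.

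Several of our ideas are borrowed. The count of pairs covered by a cluster is from \cite{DPlimit}, and the translations between colorings and hypergraphs follow \cite{EG97,BCD}. Random sparsification to remove short cycles appears in \cite{DLR} and \cite{DPmatch}. Rescaling the weights of surviving options goes back to Johansson \cite{J}. One-pass versions were given by Martinsson and Steiner \cite{MS} and, for independent sets in hypergraphs, in \cite{D,DLMVY,YZ}; our sums $Z_x$ resemble the products tracked there. Our treatment of edges with a common pair, including the telescoping step in Claim \ref{clm:nohalt}, adapts the online matching argument of Blikstad, Svensson, Vintan and Wajc \cite{BSVW}. We combine these ideas so that every pair of $A$ is covered, as a coloring of all of $K_n$ requires.

\subsection{Structure of the note}

Section \ref{sec:quad} contains the counting lemma and the proofs of Theorem \ref{thm:quadexact} and \eqref{eqn:quad}. Section \ref{sec:lin} contains the proofs of Theorem \ref{thm:linlower} and \eqref{eqn:lin}. Theorem \ref{thm:pack}, which both sections use, is proved in Section \ref{sec:pack}.

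\section{Quadratic threshold}\label{sec:quad}

The number of \emph{repeats} in a set of vertices of a colored $K_n$ is the number of edges inside it minus the number of colors on them. In a $(p,\qlin)$-coloring a $p$-set may have at most $p-3$ repeats. In a $(p,\qquadr)$-coloring with $p$ even it may have at most $p/2-2$.

For a collection $S$ of edges of an $r$-uniform multi-hypergraph, let $V(S)$ be their union and put
\[
\phi(S)=|V(S)|-(r-2)|S|.
\]

\subsection{Clusters}

Call two edges \emph{adjacent} if they share at least two vertices, and call the resulting components \emph{clusters}. A connected set of edges can be listed, starting from any member, so that each later edge is adjacent to an earlier one. In such a \emph{connected order} each later edge brings at most $r-2$ new vertices, so $\phi$ starts at $2$ and never increases. A cluster is \emph{thin} if it has $\phi=2$, and \emph{thick} otherwise. Thus each later edge of a thin cluster brings exactly $r-2$ new vertices. Any cluster containing a connected set with $\phi\le1$, such as a repeated edge, is thick.

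\begin{lemma}\label{lem:cluster}
Let $r\ge3$, $k\ge1$, and let $\mc H$ be an $((r-2)k+2,k)$-free $r$-uniform multi-hypergraph on $n$ vertices. Then at most $kn$ edges lie in thick clusters, and
\begin{equation}\label{eqn:cluster}
|\mc H|\le\frac{k-1}{\big(\binom r2-1\big)(k-1)+1}\binom n2+kn .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the thick clusters through some vertex $v$ have at least $k$ edges in total. List these edges cluster by cluster, each cluster in a connected order that starts with an edge containing $v$, and take the first $k$. A whole thick cluster with $j$ edges has at most $(r-2)j$ vertices besides $v$. If we take $j$ edges from the last cluster, they have at most $(r-2)j+1$ vertices besides $v$. So our $k$ edges span at most $(r-2)k+2$ vertices, a contradiction. Summing over $v$ gives the first assertion.

A connected set of $k$ edges is forbidden, so each cluster has at most $k-1$ edges. A thin cluster with $j$ edges covers $(\binom r2-1)j+1$ pairs, and different clusters cover different pairs. Since $j/((\binom r2-1)j+1)$ increases with $j$, we get \eqref{eqn:cluster}.
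\end{proof}

\subsection{Proof of Theorem \ref{thm:quadexact}}

For the rest of this section, $p\ge 6$ is even and $k=p/2-1$. Thus $p=2k+2$, and Lemma \ref{lem:cluster} applies with $r=4$.

\begin{claim}\label{clm:tohyp}
A $(p,\qquadr)$-coloring with $m$ colors yields a $(p,k)$-free $4$-uniform multi-hypergraph with $\binom n2-m$ edges.
\end{claim}

\begin{proof}
Single out one edge $e_0$ of each color. For each other edge $e$ of that color, take a $4$-set containing $e_0\cup e$. A $p$-set containing $k$ of these $4$-sets would have at least $k$ repeats, which is too many.
\end{proof}

\begin{claim}\label{clm:tocol}
A $(p,k)$-free $4$-uniform hypergraph $\mc H$ with only thin clusters yields a $(p,\qquadr)$-coloring with $\binom n2-|\mc H|$ colors, each used at most twice.
\end{claim}

\begin{proof}
List each cluster in a connected order. Split each edge into two disjoint pairs; for a later edge, put one of its two new vertices in each pair. No pair is chosen twice. Give the two pairs from each edge a common private color, and give each remaining pair a color of its own. The number of repeats in a $p$-set is now the number of edges of $\mc H$ inside it, which is at most $k-1$.
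\end{proof}

By Lemma \ref{lem:cluster}, deleting the thick clusters costs at most $kn$ edges, and it leaves no repeated edge. Doing this after Claim \ref{clm:tohyp}, and before Claim \ref{clm:tocol}, gives
\[
\binom n2-F^{(4)}(n;p,k)-kn\le f(n,p,\qquadr)\le\binom n2-F^{(4)}(n;p,k)+kn .
\]
The coloring for the upper bound uses each color at most twice, so Theorem \ref{thm:quadexact} follows. \qed

\subsection{Proof of \eqref{eqn:quad}}

Claim \ref{clm:tohyp} and \eqref{eqn:cluster} give
\[
f(n,p,\qquadr)\ge\Big(1-\frac{k-1}{5k-4}\Big)\binom n2-kn=\frac{2p-7}{5p-18}\,n^2-O(n).
\]

For the upper bound, fix $0<\gamma<1/10$. Take six disjoint parts of size $m=\lfloor n/6\rfloor$ in $V(K_n)$, and let $d$ be the largest even integer with $d\le m/(1+\gamma)$. Place a $d$-regular graph on each part, and let $A$ be the set of edges of these six graphs. Let $\mc G$ consist of the $4$-sets formed by a pair of $A$ and one vertex from each of two other parts.

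A pair of $A$ lies in $\binom52m^2=10m^2$ edges of $\mc G$. A pair meeting two parts lies in $2\cdot d\cdot 4m+4\cdot dm/2=10dm$ edges, and any other pair lies in none. So Theorem \ref{thm:pack} applies with $r=4$, $g=k$, $N=6m$ and $D=10dm$. It gives a $(p,k)$-free hypergraph with $|A|=3dm$ edges. This hypergraph is also $(6,2)$-free, so its clusters are single edges. By Claim \ref{clm:tocol},
\[
f(n,p,\qquadr)\le\binom n2-3dm=\Big(\frac12-\frac1{12(1+\gamma)}\Big)n^2+O(n).
\]
As $\gamma$ is arbitrarily small, \eqref{eqn:quad} follows. \qed

\section{Linear threshold}\label{sec:lin}

\subsection{Proof of Theorem \ref{thm:linlower} and the lower bound in \eqref{eqn:lin}}

Let $k=p-2$ and take a $(p,\qlin)$-coloring with $m$ colors. A \emph{piece} is a connected component, with at least one edge, of a color class. Pieces of one color are vertex-disjoint, so $mn\ge\sum_T|V(T)|$, where $T$ runs over all pieces.

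List the edges of each piece so that each edge but the first meets an earlier one, and form a triple from each such edge and one earlier edge that it meets. Let $\mc H$ be the multi-hypergraph of all these triples. A $p$-set containing $k$ triples would have at least $k$ repeats, so $\mc H$ is $(k+2,k)$-free.

A piece $T$ with $t+1$ edges produces a connected set of $t$ triples. If $T$ is a tree, then $|V(T)|=2(t+1)-t$. Otherwise $|V(T)|\le t+1$, so its triples lie in a thick cluster, and we use only $|V(T)|\ge2=2(t+1)-2t$. Summing over the pieces and applying Lemma \ref{lem:cluster} with $r=3$, we obtain
\[
mn\ge2\binom n2-|\mc H|-kn,\qquad\text{and so}\qquad m\ge n-\frac{|\mc H|}n-O(1).
\]
Deleting the thick clusters shows that $|\mc H|\le F^{(3)}(n;p,p-2)+kn$, which proves Theorem \ref{thm:linlower}. Also \eqref{eqn:cluster} gives $|\mc H|\le\frac{p-3}{4p-10}n^2+kn$, which proves the lower bound in \eqref{eqn:lin}. \qed

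\subsection{Proof of the upper bound in \eqref{eqn:lin}}

Fix $0<\gamma<1/10$. The vertices of $\mc G$ are the vertices of $K_n$ together with $\lceil(1+\gamma)n\rceil$ colors. Its edges are the triples $\{u,v,c\}$ with $uv\in E(K_n)$ and $c$ a color. Theorem \ref{thm:pack} applies with $A=E(K_n)$, $r=3$, $g=\binom p2$ and $D=n$. Give $uv$ the color $c$ for which $\{u,v,c\}\in\mc M$. If a $p$-clique receives $q$ colors, then its $\binom p2$ triples span $p+q$ vertices of $\mc G$. Hence $p+q\ge\binom p2+3$, that is, $q\ge\qlin$. As $\gamma$ is arbitrarily small, we are done. \qed

\section{Proof of Theorem \ref{thm:pack}}\label{sec:pack}

Choose $0<\eps<1/3$ with $(1+\gamma)(1-3\eps)\ge1+3\eps$, and put $K=\log^2N$. Constants in this section depend only on $r$, $g$ and $\gamma$. Note that polynomially many events, each of probability $e^{-\Omega(K)}$, have total probability $o(1)$.

A set $S$ of edges is \emph{tight} if $\phi(S)=2$. A \emph{conflict} is a minimal member of the family of tight sets with between $2$ and $g$ edges. It is \emph{long} if it has at least three edges. We will use that
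\begin{equation}\label{eqn:submod}
\phi(S)+\phi(T)-\phi(S\cup T)=|V(S)\cap V(T)|-(r-2)|S\cap T|\ge\phi(S\cap T).
\end{equation}

\subsection{Sparsifying}

For $\mc R\subseteq\mc G$ and a pair $b$, let $\mc R(b)$ be the set of edges of $\mc R$ containing $b$. Define a bipartite graph $\Gamma=\Gamma(\mc R)$ by joining each $x\in\mc R$ to the pairs contained in $x$ and to the long conflicts $C\subseteq\mc R$ with $x\in C$.

\begin{lemma}\label{lem:sparse}
There are a constant $\Lambda\ge1$ and a set $\mc R\subseteq\mc G$ with the following properties.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $|\mc R(a)|\ge(1+2\eps)K$ for $a\in A$, and $|\mc R(b)|\le(1-2\eps)K$ for all other pairs $b$.
\item\label{R2} $\phi(S)\ge2$ for all nonempty $S\subseteq\mc R$ with $|S|\le5g$.
\item\label{R3} $\Gamma$ has no cycle of length at most $10$.
\item\label{R4} For each $x\in\mc R$, the sum of $K^{1-|C|}$ over the long conflicts $C\subseteq\mc R$ containing $x$ is at most $\Lambda$.
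\end{enumerate}
\end{lemma}

\begin{proof}
Form $\mc R_0$ by keeping each edge of $\mc G$ independently with probability $(1-3\eps)K/D=O(K/N^{r-2})$. With probability $1-o(1)$, the following three statements hold.
\begin{enumerate}[label=(\alph*)]
\item $\mc R_0$ satisfies \ref{R1} with $10g$ to spare. This is the Chernoff bound.
\item No $S\subseteq\mc R_0$ with $|S|\le15g$ has $\phi(S)\le-1$. Indeed, the expected number of such sets of size $j$ is $O(K^j/N)$.
\item For a constant $c\ge1$, all $x\in\mc G$ and all $3\le j\le g$, any family of tight $j$-sets $C\ni x$ whose sets $C\setminus\{x\}$ are disjoint and lie in $\mc R_0$ has at most $3cK^{j-1}$ members.
\end{enumerate}
For (c) we argue as in Erd\H{o}s and Tetali \cite{ET}. A tight $j$-set containing $x$ has $(r-2)(j-1)$ vertices outside $x$. So the expected number with $C\setminus\{x\}\subseteq\mc R_0$ is at most $cK^{j-1}$, for a suitable $c$. The expected number of disjoint families of size $m=\lceil3cK^{j-1}\rceil$ is then at most $(cK^{j-1})^m/m!\le(e/3)^m=e^{-\Omega(K)}$.

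Fix such an $\mc R_0$. Call $S\subseteq\mc R_0$ \emph{bad} if it is minimal among the nonempty sets with $|S|\le5g$ and $\phi(S)\le1$. Obtain $\mc R$ by deleting every edge that lies in a bad set. Then \ref{R2} holds.

For \ref{R1}, suppose that more than $10g$ edges containing some pair $b$ were deleted. Then there are bad sets $S_1,S_2,S_3$, each having an edge of $\mc R_0(b)$ that is not in the earlier ones. Apply \eqref{eqn:submod} to $(S,T)=(S_1,S_2)$ and to $(S,T)=(S_1\cup S_2,S_3)$. Both times the middle expression is at least $2$. If $S\cap T$ is empty, this is because $b\subseteq V(S)\cap V(T)$; otherwise it is because $T$ is minimal. So $\phi(S_1\cup S_2\cup S_3)\le3-2-2=-1$, contrary to (b).

We turn to \ref{R3}. By \ref{R2}, two edges of $\mc R$ with a common pair form a conflict. By \ref{R2} and \eqref{eqn:submod}, if two tight subsets of $\mc R$ intersect and have at most $5g$ edges together, then their union and intersection are tight. Suppose that a shortest cycle of $\Gamma$ is $x_1E_1x_2E_2\cdots x_mE_mx_1$, where $x_i\in\mc R$ and $2\le m\le5$. For $i<m$, let $C_i=E_i$ if $E_i$ is a long conflict, and let $C_i=\{x_i,x_{i+1}\}$ if $E_i$ is a pair. Each $C_i$ is a conflict.

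If every $E_i$ is a pair, then $U=\{x_1,\dots,x_{m-1}\}$ is tight and $V(U)$ contains two different pairs from $x_m$. So $x_m$ has at least three vertices in $V(U)$, and $\phi(U\cup\{x_m\})\le1$, contrary to \ref{R2}.

Otherwise we may assume that $E_m$ is a long conflict. The set $U=C_1\cup\dots\cup C_{m-1}$ is tight, so $U\cap E_m$ is a tight set containing $x_1$ and $x_m$. By minimality, $E_m\subseteq U$. If $m=2$, the minimality of $C_1$ now gives $E_1=E_2$, which is false. If $m\ge3$, take $z\in E_m\setminus\{x_1,x_m\}$. Either $z$ is on the cycle or it belongs to a long conflict $E_i$ with $i<m$. Both cases give a cycle of length at most $m+2<2m$, a contradiction.

Finally, by \ref{R3}, two long conflicts in $\mc R$ that contain $x$ have no other common edge. So (c) gives \ref{R4} with $\Lambda=3cg$.
\end{proof}

\subsection{The process}

From now on all edges and conflicts lie in $\mc R$. List the pairs of $A$ as $a_1,a_2,\dots$. Step $t$ will select one edge of $\mc R(a_t)$, and we say that the edges of $\mc R(a_t)$ \emph{belong to step $t$}. We disregard conflicts made of two edges of the same step, since we never select both. A long conflict has no two edges with a common pair. So the edges of each remaining conflict belong to different steps, and we list them in that order as $C=(x_1,\dots,x_j)$. We call $x_{j-1}$ the \emph{trigger} of $C$ and $x_j$ its \emph{target}.

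Each edge $x$ has a \emph{weight} $w_x$, initially $1/K$, and a \emph{boost} $h_x$, initially $1$. Put $B=\eps^{-\binom r2}e^{4\Lambda}$. Step $t$ runs as follows.
\begin{enumerate}
\item If the total weight of $\mc R(a_t)$ is less than $1$, or if some boost exceeds $B$, then \emph{halt}: nothing changes from now on.
\item Select one edge of $\mc R(a_t)$, taking $x$ with probability $\pi_x$ proportional to $w_x$. Let $\xi_x$ be the indicator that $x$ is selected.
\item For each conflict $C=(x_1,\dots,x_j)$ whose trigger belongs to step $t$, put
\[
\sigma_C=\xi_{x_1}\cdots\xi_{x_{j-2}}\,\pi_{x_{j-1}},\qquad y_C=\frac{1-\xi_{x_1}\cdots\xi_{x_{j-1}}}{1-\sigma_C}.
\]
Multiply the weight of the target by $y_C$ and its boost by $(1-\sigma_C)^{-1}$.
\end{enumerate}
Whenever a selection is made, $\pi_x\le w_x\le h_x/K\le B/K\le1/2$, so $\sigma_C\le1/2$. Also $y_C$ has mean $1$ given the earlier steps. We set $y_C=1$ until it is defined above, so that at all times $w_x$ is $1/K$ times the product of the $y_C$ with target $x$. Note that $w_x$ does not change during or after the step of $x$.

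If $x_1,\dots,x_{j-1}$ are all selected, then $y_C=0$ and $x_j$ cannot be selected. So the set $\mc M$ of selected edges contains no conflict, and by \ref{R2} any $j$ of its edges, $2\le j\le g$, have $\phi\ge3$. If the process does not halt, then $\mc M$ covers each pair of $A$ exactly once. It remains to show that this happens with positive probability.

\subsection{The process does not halt}

For a pair $b$ and an edge $x\in\mc R(b)$, let $w_{x,b}$ be the product defining $w_x$ with the factors $y_C$, $C\subseteq\mc R(b)$, left out. If $b\in A$, then $w_{x,b}=w_x$. For an edge $z$, let $\hat w_z$ equal $w_z$ until the selection at the step of $z$, when it \emph{switches} to $\xi_z$. For each pair $b$ and each edge $x$, define
\[
W_b=\sum_{z\in\mc R(b)}w_{z,b},\qquad
Z_x=\sum_{\substack{C=(x_1,\dots,x_j)\\ j\ge3,\ x_j=x}}\hat w_{x_1}\cdots\hat w_{x_{j-2}}\,w_{x_{j-1}} .
\]
Expand each weight in these sums as a product. A term can then change only when one of its factors $y_C$ is defined, or when one of its factors $\hat w_z$ switches. Each such \emph{update} is scheduled for a step known in advance.

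\begin{claim}\label{clm:turns}
Within any one sum $W_b$ or $Z_x$, no two updates are scheduled for the same step.
\end{claim}

\begin{proof}
For a conflict $C$ with target $z$ and trigger $z'$, let $Q(C)$ be the path $z,E,z',a$ in $\Gamma$. Here $a$ is the pair of $A$ in $z'$, while $E$ is $C$ if $C$ is long and is the common pair of $z$ and $z'$ otherwise. Assign a walk in $\Gamma$ to each update as follows:
\begin{itemize}
\item to a factor $y_C$ in $W_b$, the walk $b,Q(C)$;
\item to a factor $y_{C'}$ in the term of $Z_x$ indexed by $C$, the walk $x,C,Q(C')$;
\item to the switch of $\hat w_z$ in that term, the walk $x,C,z,a$, where $a$ is the pair of $A$ in $z$.
\end{itemize}
None of these walks backtracks. In the first case this is because we left out the conflicts inside $\mc R(b)$, and in the second because $C$ and $C'$ have different targets. Within one sum the walks are distinct, have a common start and have length at most $5$. The walk of an update scheduled for step $t$ ends at $a_t$. Two walks with the same end would give a cycle of length at most $10$, contrary to \ref{R3}.
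\end{proof}

In particular, applying the claim to the sums $W_a$ with $a\in A$, we see that each boost is updated at most once per step, and so never exceeds $2B$. Hence every term of every sum stays in $[0,\kappa]$, where $\kappa=2B/K\le1$. The claim also shows that the terms of $W_b$ are martingales. The terms of $Z_x$ are supermartingales, because a switch replaces $w_z$ by a variable of conditional mean $\pi_z\le w_z$. Since the terms of a sum move at different steps, they obey the same tail bounds as independent variables.

\begin{lemma}\label{lem:chernoff}
Let $Y_1,\dots,Y_m$ be supermartingales for a process with finitely many steps, with values in $[0,\kappa]$ and deterministic initial values. Suppose that at each step at most one of them, specified in advance, can change. Let $\Sigma_0$ and $\Sigma$ be the initial and final values of their sum, and let $0<\delta<1$ and $u>0$.
\begin{enumerate}[label=(\roman*)]
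\item If $\Sigma_0\le u$, then $\Pr[\Sigma\ge(1+\delta)u]\le e^{-\delta^2u/(3\kappa)}$.
\item If $\Sigma_0\ge u$ and the $Y_i$ are martingales, then $\Pr[\Sigma\le(1-\delta)u]\le e^{-\delta^2u/(3\kappa)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta=\delta$ in (i) and $\theta=-\delta$ in (ii). The product $\prod_i(1+\theta Y_i/\kappa)$ is a supermartingale, as only one factor moves at a time. For $y\in[0,1]$ we have $(1+\theta)^y\le1+\theta y\le e^{\theta y}$. Hence $\mathbb E\,(1+\theta)^{\Sigma/\kappa}\le e^{\theta\Sigma_0/\kappa}\le e^{\theta u/\kappa}$. By Markov's inequality, the probability in question is at most $\big(e^\theta/(1+\theta)^{1+\theta}\big)^{u/\kappa}\le e^{-\delta^2u/(3\kappa)}$.
\end{proof}

By \ref{R1} and \ref{R4}, initially $W_a\ge1+2\eps$ for $a\in A$, $W_b\le1-2\eps$ for $b\notin A$, and $Z_x\le\Lambda$ for $x\in\mc R$. Lemma \ref{lem:chernoff} and a union bound show that, with probability $1-o(1)$, the final values satisfy
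\begin{equation}\label{eqn:good}
W_a\ge1\quad(a\in A),\qquad W_b\le1-\eps\quad(b\notin A),\qquad Z_x\le2\Lambda\quad(x\in\mc R).
\end{equation}

\begin{claim}\label{clm:nohalt}
If \eqref{eqn:good} holds, then the process did not halt.
\end{claim}

\begin{proof}
Suppose it halted at step $t$, so that the values at that moment are the final ones. The total weight of $\mc R(a_t)$ is $W_{a_t}\ge1$. So it suffices to show that $h_x\le B$ for each $x$. Recall that $h_x$ is the product of $(1-\sigma_C)^{-1}$ over the conflicts with target $x$ whose triggers belong to steps before $t$.

If such a conflict $C$ is long, then $\sigma_C$ is at most the term of $Z_x$ indexed by $C$. Since $(1-\sigma)^{-1}\le e^{2\sigma}$ for $0\le\sigma\le1/2$, the long conflicts contribute a factor of at most $e^{2Z_x}\le e^{4\Lambda}$.

Each other conflict with target $x$ lies in $\mc R(b)$ for some pair $b\subseteq x$ with $b\notin A$. Fix such a $b$. The edges of $\mc R(b)$ belong to different steps, by \ref{R3}. Let $z_1,z_2,\dots$ be those belonging to steps before $t$, in order, and put $P_i=\prod_{s\le i}(1-\pi_{z_s})$, with $P_0=1$. The factors of $w_{z_i}$ left out of $w_{z_i,b}$ have product at most $1/P_{i-1}$. Therefore
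\[
P_{i-1}-P_i=P_{i-1}\pi_{z_i}\le P_{i-1}w_{z_i}\le w_{z_i,b}.
\]
Summing gives $P_i\ge1-W_b\ge\eps$ for every $i$. The conflicts inside $\mc R(b)$ contribute to $h_x$ a factor $1/P_i\le1/\eps$, for some $i$. There are at most $\binom r2$ choices of $b$, so $h_x\le\eps^{-\binom r2}e^{4\Lambda}=B$.
\end{proof}

This completes the proof of Theorem \ref{thm:pack}, and with it the proof of Theorem \ref{thm:est}. \qed

\section{Concluding remarks}

We kept $\gamma$ fixed, which is all that Theorem \ref{thm:est} requires. The general theorems of \cite{DPmatch,GJKKL} allow many other conflict systems and give polynomial error terms; for example, the proof in \cite{BCD} uses $n+n^{1-c}$ colors at the linear threshold, for some $c>0$. We have not tried to match this.

Bennett, Cushman and Dudek conjecture that $f(n,p,\qlin)/n$ converges for every $p\ge3$. Theorem \ref{thm:pack} only produces proper colorings, whereas using fewer than $n-1$ colors requires monochromatic paths with two edges. It would be interesting to know whether the process above can be adapted to this conjecture.

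\begin{thebibliography}{99}

\bibitem{BCD} P.~Bennett, R.~Cushman and A.~Dudek. Generalized Ramsey numbers at the linear and quadratic thresholds. \emph{Electron. J. Combin.} 32 (2025), Paper 1.16. arXiv:2309.00182.

\bibitem{BSVW} J.~Blikstad, O.~Svensson, R.~Vintan and D.~Wajc. Online edge coloring is (nearly) as easy as offline. STOC 2024. arXiv:2402.18339.

\bibitem{BES} W.~G. Brown, P.~Erd\H{o}s and V.~T. S\'os. Some extremal problems on $r$-graphs. In \emph{New Directions in the Theory of Graphs}, Academic Press, 1973, 53--63.

\bibitem{CWZ} C.~Camelo, Y.~Wang and X.~Zhao. The $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os for even $k$. arXiv:2612.44353.

\bibitem{CHL} Chao, Huang and Liu. Asymptotics of the Brown--Erd\H{o}s--S\'os problem at integer exponents. Preprint, 2026 (results as reported in \cite{CWZ}).

\bibitem{DPmatch} M.~Delcourt and L.~Postle. Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings. arXiv:2204.08981.

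\bibitem{DPlimit} M.~Delcourt and L.~Postle. The limit in the $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os exists for all $k\ge2$. \emph{Proc. Amer. Math. Soc.} 152 (2024). arXiv:2210.01105.

\bibitem{D} A.~Dhawan. Fractional coloring via entropy. arXiv:2603.17730.

\bibitem{DLMVY} A.~Dhawan, L.~Li, A.~Methuku, M.-Q. Vo and K.~Yuan. Random independent sets in uncrowded hypergraphs. arXiv:2610.08707.

\bibitem{DLR} R.~A. Duke, H.~Lefmann and V.~R\"odl. On uncrowded hypergraphs. \emph{Random Structures Algorithms} 6 (1995), 209--212.

\bibitem{E75} P.~Erd\H{o}s. Problems and results on finite and infinite graphs. In \emph{Recent Advances in Graph Theory}, Academia, Prague, 1975, 183--192.

\bibitem{EG97} P.~Erd\H{o}s and A.~Gy\'arf\'as. A variant of the classical Ramsey problem. \emph{Combinatorica} 17 (1997), 459--467.

\bibitem{ET} P.~Erd\H{o}s and P.~Tetali. Representations of integers as the sum of $k$ terms. \emph{Random Structures Algorithms} 1 (1990), 245--261.

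\bibitem{GJKKL} S.~Glock, F.~Joos, J.~Kim, M.~K\"uhn and L.~Lichev. Conflict-free hypergraph matchings. arXiv:2205.05564.

\bibitem{GJKKLP} S.~Glock, F.~Joos, J.~Kim, M.~K\"uhn, L.~Lichev and O.~Pikhurko. On the $(6,4)$-problem of Brown, Erd\H{o}s and S\'os. \emph{Proc. Amer. Math. Soc. Ser. B} 11 (2024).

\bibitem{GHPSZ} E.~G\'omez-Leos, E.~Heath, A.~Parker, C.~Schwieder and S.~Zerbib. New bounds on the generalized Ramsey number $f(n,5,8)$. \emph{Discrete Math.} 347 (2024).

\bibitem{J} A.~Johansson. Asymptotic choice number for triangle free graphs. DIMACS technical report, 1996.

\bibitem{MS} A.~Martinsson and R.~Steiner. Local Shearer bound. arXiv:2501.00567.

\bibitem{S} C.~Shangguan. Degenerate Tur\'an densities of sparse hypergraphs II: a solution to the Brown--Erd\H{o}s--S\'os problem for every uniformity. \emph{SIAM J. Discrete Math.} 37 (2023).

\bibitem{ST} C.~Shangguan and I.~Tamo. Degenerate Tur\'an densities of sparse hypergraphs. \emph{J. Combin. Theory Ser. A} 173 (2020).

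\bibitem{YZ} J.~Yu and J.~Zhang. Random independent sets in triangle-free and linear Berge-$C_4$-free hypergraphs. arXiv:2610.06499.

\end{thebibliography}

\end{document}
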